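# Hay's theorem for arbitrary Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hay proved that the right ideals with a left contractive approximate identity in a unital operator algebra correspond to the open projections in its bidual. We extend this theorem, with its later refinements, to every unital Banach algebra, replacing projections by hermitian idempotents. No Hilbert space, ambient C\*-algebra or Arens regularity is needed. For algebras on uniformly convex and uniformly smooth spaces we characterize all right ideals with a left contractive approximate identity. In Hay's own setting we allow any bound on the approximate identity. We also prove a version of the Read–Glicksberg peak theorem in all Banach algebras with an arbitrarily small loss, and show that the loss is unavoidable even on $\ell^r$, $r\neq2$.

## 1. Introduction

Scalars are complex, "unital" includes $\|1\|=1$, and "cai" means contractive approximate identity. For a unital Banach algebra $A$, let
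$$S(A)=\{\varphi\in A^*:\|\varphi\|=\varphi(1)=1\},$$
with the weak\* topology. An element of $A^{**}$ is *hermitian* if it is real-valued on $S(A)$. It is an *idempotent* if it is idempotent for at least one of the two Arens products. A net $(e_t)$ in $A$ is *asymptotically hermitian* if $\sup_{\varphi\in S(A)}|\operatorname{Im}\varphi(e_t)|\to0$.

For $e\in A^{**}$ put
$$J_e=\{a\in A:ea=a\},\qquad L_e=\{a\in A:ae=a\},\qquad D_e=J_e\cap L_e .$$
These are a closed right ideal, a closed left ideal, and a closed subalgebra with $D_eAD_e\subset D_e$. We call $e$ *right open*, *left open* or *open* if it lies in $J_e^{\perp\perp}$, $L_e^{\perp\perp}$ or $D_e^{\perp\perp}$, respectively. For a projection in the bidual of a C\*-algebra, each of these is Akemann's notion of openness.

### Previous results

Let $A$ be a closed unital subalgebra of a C\*-algebra $B$.

* **Hay [H].** The closed right ideals of $A$ with a left cai are exactly the $J_p$, where $p\in A^{\perp\perp}$ is a projection that is open in $B^{**}$. Blecher [B] gave a shorter proof.
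* **Blecher–Hay–Neal [BHN, §2 and Theorem 4.1].** For a projection $p\in A^{**}$, being right open, left open and open are equivalent. They are also equivalent to lower semicontinuity of $p$ on $S(A)$, and to closedness of the face $\{p=0\}$.
* **Read [R] and Blecher–Read [BR].** The complements of open projections are the infima of peak projections, and are peak projections if $A$ is separable. This is the noncommutative Glicksberg theorem.

There are versions for Jordan operator algebras [BN]. All of these results concern Hilbert space operators.

Beyond Hilbert space, Blecher and Ozawa [BO] extended Read's theorem to algebras that are $M$-ideals in their unitization. They also studied ideals with real positive approximate identities, and noted that the relation between one-sided ideals and hereditary subalgebras is problematic in general Banach algebras.

Blecher and Phillips [BP] announced a sequel developing noncommutative topology for $L^r$-operator algebras, by methods which they say do not seem to extend far beyond that class. I know of no published version of the sequel. It may overlap with the $L^r$ cases of the results below.

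### New results

**Theorem 1.** *Let $A$ be any unital Banach algebra and $p\in A^{**}$ a hermitian idempotent. The following are equivalent:*

* (a) *$p$ is lower semicontinuous on $S(A)$;*
* (b) *$p$ is right open;*
* (c) *$p$ is left open;*
* (d) *$p$ is open.*

*If $A$ is Arens regular, they are also equivalent to*

* (e) *$\{\varphi\in S(A):p(\varphi)=0\}$ is closed.*

*The map $p\mapsto J_p$ is a bijection from these idempotents onto the closed right ideals that have an asymptotically hermitian bounded left approximate identity. Moreover, $D_p$ has an asymptotically hermitian cai which is a left cai for $J_p$ and a right cai for $L_p$.*

In an operator algebra every contractive idempotent is hermitian. Also, $p$ is lower semicontinuous on $S(A)$ exactly when it is so on $S(B)$, since restriction $S(B)\to S(A)$ is a quotient map. Thus Theorem 1 contains the results of [H] and [BHN] quoted above.

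On other spaces, contractive idempotents need not be hermitian. The next theorem treats all of them. It covers commutative and noncommutative $L^r$-spaces for $1<r<\infty$, and their subspaces and quotients.

**Theorem 2.** *Let $A$ be a closed unital subalgebra of $B(E)$, where $E$ is uniformly convex and uniformly smooth. For a contractive idempotent $p\in A^{**}$, each of* (b), (c), (d) *is equivalent to*

* (a′) *$p$ is continuous on $S(A)$ at every $\varphi$ with $p(\varphi)=1$.*

*The map $p\mapsto J_p$ is a bijection from these idempotents onto the closed right ideals with a left cai.*

**Theorem 3.** *Let $A$ be a closed unital subalgebra of a unital Banach algebra $B$. An element of $A^{\perp\perp}$ is right open relative to $A$ if and only if it is right open relative to $B$.*

*If $B$ is a C\*-algebra and $K\ge1$, the closed right ideals of $A$ with a left approximate identity bounded by $K$ are exactly the spaces $eA^{**}\cap A$, where $e\in A^{\perp\perp}$ is an idempotent with $\|e\|\le K$ whose range projection is open in $B^{**}$.*

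Hay's theorem is the case $K=1$.

When $A$ is Arens regular, call $u\in A^{**}$ a *$C$-peak idempotent* if $x^k\to u$ weak\* for some $x\in A$ with $\sup_{k\geq1}\|x^k\|\le C$. In operator algebras the $1$-peak idempotents are the peak projections [BR]. We order idempotents by $u\le v$ if $uv=vu=u$.

**Theorem 4.** *Let $A$ be a unital Banach algebra, $p\in A^{**}$ an idempotent, and $q=1-p$.*

1. *Suppose $p$ is open. For each $\varepsilon>0$ and separable $Y\subset D_p$ there is $x\in1+D_p$ such that*
$$\|\alpha x^k+\beta(1-x^k)\|\le\|\alpha q+\beta p\|+\varepsilon\qquad(k\ge1,\ |\alpha|,|\beta|\le1),$$
*and $x^ky\to0$ and $yx^k\to0$ for all $y\in Y\cup\{1-x\}$.*
2. *Suppose $A$ is Arens regular and $C>\|q\|$. Then $p$ is open if and only if $q$ is the weak\* limit of a decreasing net of $C$-peak idempotents. If $A$ is separable, this holds if and only if $q$ is itself a $C$-peak idempotent.*
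3. *If $A$ is a closed unital subalgebra of $B(L^r)$, $1<r<\infty$, and $p$ is hermitian, then (2) holds with $C=1$.*

The last theorem shows that these results are sharp. An element is *real positive* if every state has nonnegative real part on it.

**Theorem 5.**

1. *For each $r\in(1,\infty)\setminus\{2\}$ there is a closed algebra $D\subset B(\ell^r)$, isomorphic to $c_0$, which has an approximate identity with $\|1-2e_n\|\to1$ but has no nonzero real positive element. Here $D+\mathbb C1\subset B(\ell^r)$ is isometrically the multiplier unitization, and the only contraction in $1+D$ is $1$.*
2. *There is such an algebra on a uniformly convex and uniformly smooth space for which the weak\* limit of $(e_n)$ is hermitian.*
3. *For each $K>1$ there is a closed right ideal in a unital Hilbert space operator algebra which has a left approximate identity bounded by $K$, but is not isomorphic as a Banach algebra to any operator algebra with a left cai.*

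By (1) and (2), the $\varepsilon$ in Theorem 4 cannot be removed. By (3), Theorem 3 cannot be reduced to Hay's theorem by renorming.

Approximately unital $L^r$-operator algebras without nonzero real positive elements appear in [BP]. The new feature in (1) is that $\|1-2e_n\|\to1$. This refutes the statement, which I recall being conjectured in [BP], that every "bi-approximately unital" $L^r$-operator algebra has a real positive cai.

## 2. A criterion for openness

If $a_s\to G$ and $b_t\to H$ weak\*, the two Arens products are
$$G\square H=\lim_s a_sH,\qquad G\diamond H=\lim_t Gb_t.$$
Multiplication on either side by an element of $A$ is weak\* continuous on $A^{**}$.

We use the following facts about unital Banach algebras.

* **(F1)** [BD] The states span the dual space. An element $h$ is hermitian if and only if $\|e^{ith}\|=1$ for all real $t$. An element $a$ is real positive if and only if $\|e^{-ta}\|\le1$ for all $t\ge0$. If $h,k$ are hermitian, so is $i(hk-kh)$. The norm of a hermitian element equals its spectral radius.
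* **(F2)** [M, Theorem 2.2] If a unital Banach algebra is a dual Banach space, its weak\* continuous states are weak\* dense in its state space.

By (F2), $S(A)$ is dense in $S(A^{**})$, so our definition of hermitian agrees with the usual one. By (F1), an idempotent $e$ is hermitian if and only if $\|\alpha(1-e)+\beta e\|\le1$ for $|\alpha|=|\beta|=1$. By convexity this inequality then holds for $|\alpha|,|\beta|\le1$.

The first two lemmas are standard; compare [BO, §§1–2].

**Lemma 2.1.** *Let $Z$ be a convex subset of a Banach space $X$, and let $G\in X^{**}$ lie in its weak\* closure. For $i=1,\dots,n$ let $T_i:X\to Y_i$ be bounded and linear, let $y_i\in Y_i$, and suppose $\|T_i^{**}G-y_i\|<\rho_i$. Then some $z\in Z$ satisfies $\|T_iz-y_i\|<\rho_i$ for all $i$.*

*Proof.* Rescaling and taking an $\ell^\infty$-sum reduces to $n=1$ and $\rho_1=1$. If $T_1Z-y_1$ misses the open unit ball, some functional $f$ of norm one has $\operatorname{Re}f(T_1z-y_1)\ge1$ on $Z$. This inequality passes to $G$, a contradiction. ∎

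**Lemma 2.2.** *Let $A$ be a unital Banach algebra and $e\in A^{**}$.*

1. *If $e$ is right open, then $e\diamond e=e$, $J_e^{\perp\perp}=e\diamond A^{**}$, and $J_e$ has a left approximate identity bounded by $\|e\|$.*
2. *If $e$ is a weak\* cluster point of a bounded left approximate identity of a closed right ideal $J$, then $J=J_e$ and $e$ is right open.*
3. *$e$ is open if and only if it is both right open and left open.*
4. *If $e$ is open, then $D_e$ contains a bounded net $(e_t)$ which is a left approximate identity for $J_e$ and a right approximate identity for $L_e$, and which satisfies, for some $\varepsilon_t\to0$,*
$$\|\alpha(1-e_t)+\beta e_t\|\le\|\alpha(1-e)+\beta e\|+\varepsilon_t\qquad(|\alpha|,|\beta|\le1).$$

*Proof.* (1) We have $e\diamond G=G$ for $G\in J_e^{\perp\perp}$, and $eA\subset J_e^{\perp\perp}$. This gives the first two claims. For the third, apply Lemma 2.1 with $Z=J_e$ to the maps $z\mapsto z$ and $z\mapsto za-a$, for finitely many $a\in J_e$, and rescale.

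(2) Clearly $J\subset J_e$ and $e\in J^{\perp\perp}$. If $a\in J_e$, then $a=ea\in J^{\perp\perp}\cap A=J$.

(3) We have $J_eL_e\subset D_e$. If $e$ is right and left open, taking iterated limits gives $e=e\diamond e\in D_e^{\perp\perp}$. The converse is clear.

(4) Apply Lemma 2.1 with $Z=D_e$ to the maps
$$z\mapsto z,\qquad z\mapsto za-a,\qquad z\mapsto bz-b,\qquad z\mapsto\alpha(1-z)+\beta z.$$
Here $a\in J_e$ and $b\in L_e$ range over finite sets, and $(\alpha,\beta)$ ranges over a sufficiently fine finite subset of the closed bidisc. ∎

The next lemma turns approximate membership of $J_e$ into exact membership. Its distance estimate plays the role of [H, Proposition 3.1].

**Lemma 2.3.** *For $e\in A^{**}$ define $\lambda:A\to A^{**}$ by $\lambda(a)=(1-e)a$. Then $e$ is right open if and only if $\lambda^{**}(e)=0$.*

*Proof.* Necessity is clear, since $J_e=\ker\lambda$.

Suppose $\lambda^{**}(e)=0$, and let $b\in A$ and $\theta>0$. Apply Lemma 2.1, with $Z=A$ and $G=e$, to $z\mapsto\lambda(z)b$ and $z\mapsto b-zb$. The element $b'=zb$ then satisfies
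$$\|\lambda(b')\|<\theta,\qquad\|b-b'\|<\|\lambda(b)\|+\theta .$$
Start from any $a\in A$ and iterate with $\theta=\eta/2,\eta/4,\dots$. We obtain a Cauchy sequence whose limit lies in $J_e$ and is within $\|\lambda(a)\|+2\eta$ of $a$. Hence
$$\operatorname{dist}(a,J_e)\le\|\lambda(a)\|\qquad(a\in A).$$

If $\varphi\in J_e^\perp$, it follows that $|\varphi(a)|\le\|\varphi\|\,\|\lambda(a)\|$. By Hahn–Banach, $\varphi=\psi\circ\lambda$ for some $\psi\in A^{***}$. So $e(\varphi)=\lambda^{**}(e)(\psi)=0$, and $e\in J_e^{\perp\perp}$. ∎

**Proof of Theorem 3.** Let $j:A\to B$ be the inclusion and $e\in A^{**}$. Let $\lambda_A$ and $\lambda_B$ be the maps of Lemma 2.3 for $e$ and $j^{**}e$. Then $\lambda_Bj=j^{**}\lambda_A$, so
$$\lambda_B^{**}(j^{**}e)=j^{****}\lambda_A^{**}(e).$$
Since $j^{****}$ is injective, Lemma 2.3 gives the first assertion.

Now let $B$ be a C\*-algebra and put $I=\{b\in B:eb=b\}$. If $e$ is right open relative to $B$, then $e$ is idempotent and $eB^{**}=I^{\perp\perp}=sB^{**}$, where $s$ is the open support projection of $I$. Thus the range projection of $e$ is $s$.

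Conversely, suppose $e$ is idempotent with open range projection $s$. Then $I=sB^{**}\cap B$, so $I^{\perp\perp}=sB^{**}$, which contains $e$. Lemma 2.2(1) and (2) finish the proof. ∎

### Two copies of an idempotent

The main idea is to compare the two natural images of an idempotent $p\in A^{**}$ in the fourth dual.

Give $M=A^{**}$ an Arens product for which $p$ is idempotent, and give $N=M^{**}$ the Arens product of the same kind. Let $\iota:A\to M$ and $\kappa:M\to N$ be the canonical embeddings. Both $\kappa$ and $\iota^{**}$ are unital isometric homomorphisms from $M$ to $N$. Put
$$P=\kappa(p),\qquad R=\iota^{**}(p).$$
These are idempotents, and they are hermitian or contractive whenever $p$ is. For $\psi\in M^*$,
$$P(\psi)=\psi(p),\qquad R(\psi)=p(\psi|_A).\tag{2.1}$$
For $\lambda(a)=(1-p)a$ we have $\lambda^{**}(p)=(1-P)R$. So Lemma 2.3 and its mirror image give
$$p\text{ is right open}\iff PR=R,\qquad p\text{ is left open}\iff RP=R.\tag{2.2}$$

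## 3. Proof of Theorem 1

Order properties of hermitian projections like the following go back to Berkson [Be]. We include a proof.

**Lemma 3.1.** *For hermitian idempotents $e,f$ in a unital Banach algebra $N$, the following are equivalent:*

1. $efe=e$;
2. $fe=e$;
3. $ef=e$;
4. $\Psi(e)\le\Psi(f)$ *for all* $\Psi\in S(N)$.

*Proof.* Each of (2) and (3) implies (1).

Assume (1) and put $g=1-f$, so that $ege=0$. The hermitian element $h=i(eg-ge)$ satisfies $h^2=geg$, and hence $h^4=g(ege)g=0$. By (F1), $h=0$. Thus $eg=ge=ege=0$, which gives (2) and (3). Now $f-e$ is a hermitian idempotent, so $\|1-(f-e)\|\le1$, which gives (4).

Assume (4), with $e\ne0$. If $\omega$ is a state of the unital Banach algebra $eNe$, then $\Psi=\omega(e\,\cdot\,e)$ is a state of $N$. We have $1=\Psi(e)\le\Psi(f)\le1$. So all states of $eNe$ vanish on $efe-e$, and (1) follows from (F1). ∎

**Equivalence of (a)–(d).** We claim that (a) is equivalent to
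$$p(\psi|_A)\le\psi(p)\qquad(\psi\in S(M)).\tag{3.1}$$
Given $\psi\in S(M)$, use (F2) to choose $\varphi_i\in S(A)$ converging to $\psi$ pointwise on $M$. Then $\varphi_i\to\psi|_A$ in $S(A)$ and $p(\varphi_i)\to\psi(p)$. So (a) implies (3.1).

Conversely, suppose $\varphi_i\to\varphi$ in $S(A)$ and $p(\varphi_i)\le c$. A cluster point $\psi$ of $(\varphi_i)$ in $S(M)$ satisfies $\psi|_A=\varphi$ and $\psi(p)\le c$. Then (3.1) gives $p(\varphi)\le c$. This proves the claim.

By (2.1), and (F2) applied to $N$, condition (3.1) says that $\Psi(R)\le\Psi(P)$ for all $\Psi\in S(N)$. By Lemma 3.1 this is equivalent to $PR=R$, and also to $RP=R$. Now (2.2) and Lemma 2.2(3) give the equivalence of (a)–(d).

**Condition (e).** Since $p\ge0$ on $S(A)$, (a) implies (e).

Suppose $A$ is Arens regular and $F=\{\varphi\in S(A):p(\varphi)=0\}$ is closed. We may assume $q=1-p\neq0$. Multiplication in $M$ is separately weak\* continuous, so the unital Banach algebra $qMq$ is weak\* closed. Define $\theta:A\to qMq$ by $\theta(a)=qaq$.

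If $\omega$ is a weak\* continuous state of $qMq$, then $p(\omega\circ\theta)=\omega(qpq)=0$, so $\omega\circ\theta\in F$. By (F2) and the closedness of $F$, we get $\omega\circ\theta\in F$ for every state $\omega$ of $qMq$. Therefore
$$\theta^{**}(q)(\omega)=q(\omega\circ\theta)=1=\omega(q)\qquad(\omega\in S(qMq)).$$
States span the dual, so $\theta^{**}(q)=\kappa(q)$. In $N$ this reads
$$(1-P)(1-R)(1-P)=1-P.$$
Lemma 3.1 gives $\Psi(1-P)\le\Psi(1-R)$ for all states $\Psi$. This is (3.1), so (a) holds.

**The bijection.** Let $p$ be hermitian and open. The net from Lemma 2.2(4) satisfies $\|e_t\|\le1+\varepsilon_t$ and
$$|1-\varphi(e_t)|+|\varphi(e_t)|\le1+\varepsilon_t\qquad(\varphi\in S(A)).$$
It is therefore asymptotically hermitian, and $e_t/(1+\varepsilon_t)$ is the required cai.

Conversely, let $J$ be a closed right ideal with an asymptotically hermitian bounded left approximate identity. Any weak\* cluster point $p$ is hermitian. By Lemma 2.2, it is a right open idempotent and $J=J_p$.

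Finally, suppose $J_p=J_{p'}$ for two open hermitian idempotents. Then $p\diamond p'=p'$ and $p'\diamond p=p$. Lemma 3.1 in $(A^{**},\diamond)$ turns the first equation into $p'\diamond p=p'$. Hence $p=p'$. ∎

**Example.** "Hermitian" cannot be replaced by "contractive" in Theorem 1. Let $X$ be a nonreflexive Banach space. Let $A$ consist of the matrices $\begin{pmatrix}\alpha&x\\0&\beta\end{pmatrix}$ with $\alpha,\beta\in\mathbb C$ and $x\in X$, normed by $\max(|\alpha|,\|x\|+|\beta|)$. For a unit vector $\xi\in X^{**}\setminus X$, the idempotent $p=\begin{pmatrix}1&\xi\\0&0\end{pmatrix}$ is contractive. It is right open, since $J_p=\{\beta=0\}$. It is not left open, since $L_p=0$.

## 4. Proof of Theorem 2

The following representation is due to Daws [D].

**Lemma 4.1.** *Let $A$ be as in Theorem 2. Then $A$ is Arens regular, and $A^{**}$ acts unitally and isometrically on a uniformly convex and uniformly smooth space $X$, in such a way that each $\varphi\in S(A)$ has the form $G\mapsto\langle G\xi,\eta\rangle$ for unit vectors $\xi\in X$, $\eta\in X^*$. All vector functionals are weak\* continuous. If $E$ is an $L^r$-space, we may take $X$ to be an $L^r$-space.*

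*Proof.* Fix $r\in(1,\infty)$ and let $A$ act diagonally on $\ell^r(E)$. The functionals $a\mapsto\langle a\xi,\eta\rangle$ with $\|\xi\|,\|\eta\|\le1$ form an absolutely convex norming set. They are therefore weak\* dense in the unit ball of $A^*$.

Take an ultrafilter containing the tails of the directed set of weak\* neighbourhoods of $0$ in $A^*$. Let $X$ be the corresponding ultrapower of $\ell^r(E)$. Then every functional in the unit ball of $A^*$ has the form $\langle\,\cdot\,\xi,\eta\rangle$ with $\xi,\eta$ in the unit balls of $X$ and $X^*$.

Uniform convexity and uniform smoothness pass to $\ell^r(E)$, by [Day] and duality, and to ultrapowers. Ultrapowers of $L^r$-spaces are $L^r$-spaces [He]. Since $X$ is reflexive, the formula $\langle G\xi,\eta\rangle=G(\langle\,\cdot\,\xi,\eta\rangle)$ extends the action isometrically to $A^{**}$. By separate weak operator continuity of multiplication, this extension is multiplicative for both Arens products. So the two products agree. ∎

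Let $T$ be a contractive idempotent on $X$ with $\|T\xi\|=\|\xi\|$. Then $\|(\xi+T\xi)/2\|\ge\|T\xi\|$, so $T\xi=\xi$ by strict convexity. The same applies to $T^*$ on $X^*$. Thus, for unit vectors $\xi$ and $\eta$,
$$\langle T\xi,\eta\rangle=1\quad\Longrightarrow\quad T\xi=\xi\ \text{ and }\ T^*\eta=\eta.\tag{4.1}$$

**Lemma 4.2.** *Let $A$ be as in Theorem 2 and let $e,f\in A^{**}$ be contractive idempotents. The following are equivalent:*

1. $fe=e$;
2. $ef=e$;
3. $f(\varphi)=1$ *whenever* $\varphi\in S(A)$ *and* $e(\varphi)=1$.

*Proof.* Let $\varphi=\langle\,\cdot\,\xi,\eta\rangle$ be a state with $e(\varphi)=1$. By (4.1), $e\xi=\xi$ and $e^*\eta=\eta$. Then (1) gives $f\xi=\xi$, and (2) gives $f^*\eta=\eta$. Either one yields (3).

Assume (3). Take a unit vector $\xi\in eX$ and a functional $\eta$ norming it. The corresponding state takes the value $1$ at $e$, hence at $f$. By (4.1), $f\xi=\xi$, which proves (1). Starting instead with a unit vector $\eta\in e^*X^*$ and a vector norming it, we get $f^*\eta=\eta$, which proves (2). ∎

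By Lemma 4.1, $M=A^{**}$ again satisfies the hypothesis of Theorem 2. So Lemma 4.2 applies to $R,P\in M^{**}$. By (2.1) and (2.2), each of (b) and (c) is equivalent to
$$\psi\in S(M),\quad p(\psi|_A)=1\quad\Longrightarrow\quad\psi(p)=1.\tag{4.2}$$
By Lemma 2.2(3), so is (d).

Approximating $\psi$ by elements of $S(A)$ shows that (a′) implies (4.2). Conversely, assume (4.2) and let $\varphi_i\to\varphi$ in $S(A)$ with $p(\varphi)=1$. Every cluster point of $(\varphi_i)$ in $S(M)$ restricts to $\varphi$, and so takes the value $1$ at $p$. Hence $p(\varphi_i)\to1$, which is (a′).

By Lemma 2.2(1) and (2), the ideals $J_p$ are exactly the closed right ideals with a left cai. If $J_p=J_{p'}$, then $pp'=p'$ and $p'p=p$, so $p=p'$ by Lemma 4.2. ∎

## 5. Proof of Theorem 4

Write $D=D_p$.

### Part (1)

We construct one element all of whose powers stay close to the convex hull of an approximate identity. A related construction, of semigroups from approximate identities, is due to Sinclair [S].

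Lemma 2.2(4) gives a net $(z_t)$ in $1+D$, bounded by some $K\ge1$, such that $z_ty\to0$ and $yz_t\to0$ for all $y\in D$, and
$$\|\alpha z_t+\beta(1-z_t)\|\le\|\alpha q+\beta p\|+\varepsilon/2\qquad(|\alpha|,|\beta|\le1).\tag{5.1}$$
Fix an integer $n\ge2K$ with $(8K^2+1)/n\le\varepsilon/4$. Put
$$\tau_m=2^{-m/n},\qquad\sigma_m=1-\tau_m,\qquad c_m=\sigma_m-\sigma_{m-1}.$$
Then $\sum_{m\ge1}c_m=1$ and $c_m\le\tau_{m-1}/n$. Hence
$$c_mK\le\frac{2K}{n}\cdot\frac{\tau_{m-1}}2\le\frac{\tau_{m-1}}2,\qquad\sigma_{m-1}+\frac{\tau_{m-1}}2=\sigma_{m-1+n}<1.\tag{5.2}$$

Let $(y_j)$ be a sequence in $D$ whose closure contains $Y$. We choose $x_1,x_2,\dots$ from the net $(z_t)$. Set $s_0=0$ and $s_m=\sum_{j\le m}c_jx_j$. For $k\ge1$ set
$$G_{m,k}=(\sigma_{m-1}+c_mx_m)^k-\sigma_{m-1}^k,\qquad\Delta_{m,k}=s_m^k-s_{m-1}^k-G_{m,k}.$$
We require:

* (i) $s_m^k\to0$ as $k\to\infty$;
* (ii) $\sup_k\|\Delta_{m,k}\|\le2^{-m}/n$;
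* (iii) $\|x_my\|+\|yx_m\|\le2^{-m}$ for $y\in\{y_1,\dots,y_m,\,1-x_1,\dots,1-x_{m-1}\}$.

*The inductive choice.* Suppose $x_1,\dots,x_{m-1}$ have been chosen. Write $\sigma=\sigma_{m-1}$ and $s_{m-1}=\sigma+d$ with $d\in D$, and put $w_t=c_mz_t$. For fixed $k$, the element
$$(\sigma+d+w_t)^k-(\sigma+d)^k-(\sigma+w_t)^k+\sigma^k\tag{5.3}$$
is a fixed linear combination of words in $d$ and $w_t$ that contain both letters. Each such word contains $dw_t$ or $w_td$. So (5.3) tends to $0$ with $t$.

By (5.2), $\|\sigma+w_t\|\le\sigma_{m-1+n}<1$. Choose $k_0$ with
$$\|s_{m-1}^{k_0}\|+2\sigma_{m-1+n}^{k_0}<\tfrac12.$$
Then $\|(s_{m-1}+w_t)^{k_0}\|<1/2$ for all large $t$. As $(w_t)$ is bounded, all four terms of (5.3) tend to $0$ as $k\to\infty$, uniformly for large $t$. It follows that (5.3) tends to $0$ with $t$ uniformly in $k$. Thus $x_m=z_t$ satisfies (i)–(iii) for large $t$.

*The norm estimate.* Put $x=\sum_mc_mx_m\in1+D$. Telescoping gives
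$$x^k=\sum_{m\ge1}(G_{m,k}+\Delta_{m,k}).\tag{5.4}$$
The numbers $\mu_{m,k}=\sigma_m^k-\sigma_{m-1}^k$ are nonnegative, and their sum over $m$ is $1$. By the binomial theorem and (5.2),
$$\|G_{m,k}-\mu_{m,k}x_m\|\le2\sum_{j=2}^k\binom kj\sigma_{m-1}^{k-j}(c_mK)^j\le\frac{8K^2}{n^2}\big(\sigma_{m-1+n}^k-\sigma_{m-1}^k\big).$$
The differences in parentheses sum over $m$ to at most $n$. With (ii), this gives
$$\Big\|x^k-\sum_m\mu_{m,k}x_m\Big\|\le\frac{8K^2+1}{n}\le\frac\varepsilon4\qquad(k\ge1).$$
Since $|\alpha-\beta|\le2$, the required estimate follows from (5.1).

*The limits.* By (5.2) again, $\|G_{m,k}y\|\le\sigma_{m-1+n}^k\|x_my\|$. Also $\Delta_{m,k}\to0$ as $k\to\infty$, for each $m$. Let $y$ be one of the $y_j$ or $1-x_j$. By (ii), (iii) and dominated convergence in (5.4), $x^ky\to0$. Likewise $yx^k\to0$. As $x$ is power bounded, these limits hold on the closed span of these elements, which contains $Y$ and $1-x$. ∎

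### Part (2)

Suppose $q$ is the limit of a decreasing net $(u_i)$, where $u_i=\lim_kx_i^k$. Then $qu_i=u_iq=q$ and $u_ix_i=x_iu_i=u_i$. So $qx_i=x_iq=q$, that is, $x_i\in1+D$. Thus $1-x_i^k\in D$, and taking limits gives $p\in D^{\perp\perp}$.

Conversely, let $p$ be open. Let $\mathcal X$ be the set of $x\in1+D$ with $\sup_{k\ge1}\|x^k\|\le C$ and $x^k(1-x)\to0$.

For $x\in\mathcal X$, every weak\* cluster point $u$ of $(x^k)$ satisfies $ux=xu=u$. Any two cluster points $u,v$ therefore satisfy $u=uv=v$. So $x^k$ converges to a $C$-peak idempotent $u_x\in1+D^{\perp\perp}$. Part (1) gives:

> (†) For every countable $Y\subset D$ there is $x\in\mathcal X$ with $u_xY=Yu_x=\{0\}$.

Taking $Y=\{1-x,1-x'\}$ shows that the set $\{u_x:x\in\mathcal X\}$ is directed downward. Regard it as a decreasing net. If $u_x$ annihilates $y$ on both sides, so does every $u\le u_x$. Hence each cluster point $v$ of the net annihilates $D$, and so $vp=0$. Since $1-v\in D^{\perp\perp}$, we get $1-v=(1-v)p=p$. Thus the net converges to $q$.

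If $A$ is separable, take $Y$ dense in $D$. The same computation gives $u_x=q$. ∎

### Part (3)

It suffices to prove (†) with $C=1$. Represent $A^{**}$ on an $L^r$-space by Lemma 4.1. A hermitian idempotent there is multiplication by a characteristic function if $r\ne2$ (see [BP, §2]), and is an orthogonal projection if $r=2$. In both cases $\|\xi\|^r=\|q\xi\|^r+\|p\xi\|^r$. Consequently $\|q+g\|\le1$ for every contraction $g=pgp$.

We now use the usual proximinality argument for $M$-ideals; compare [BO, §5]. Let $z\in1+D$ with $\|z\|\le1+\eta$. The element $q+(1+\eta)^{-1}pz$ is a contraction in $1+D^{\perp\perp}$ within $\eta$ of $z$. Lemma 2.1 gives $z'\in1+D$ with $\|z'\|<1+\eta/2$ and $\|z'-z\|<2\eta$. Iterating, we find a contraction in $1+D$ within $4\eta$ of $z$.

Let $Y\subset D$ be countable. By the last paragraph and Lemma 2.2(4), there are contractions $x_n\in1+D$ with $x_ny\to0$ and $yx_n\to0$ for $y\in Y$. Put $w=\sum_{n\ge1}2^{-n}x_n$ and $x=(1+w)/2$. Expanding in powers of $w$ gives
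$$\|x^k(1-x)\|\le2^{-k}\binom{k}{\lfloor k/2\rfloor}\to0,$$
so $x\in\mathcal X$.

By strict convexity, a vector fixed by $x$ is fixed by every $x_n$, and the same holds for the adjoints. Hence $x_nu_x=u_xx_n=u_x$. For $y\in Y$ we get $u_xy=u_xx_ny\to0$, so $u_xy=0$. Likewise $yu_x=0$. ∎

## 6. Proof of Theorem 5

### Parts (1) and (2)

Let $r>2$. We define a two-dimensional space $V$ with basis $g_0,g_1$.

* For (1), let $V=\ell^r_2$, with $g_0=2^{-1/r}(1,1)$ and $g_1=2^{-1/r}(1,-1)$.
* For (2), let $V=\ell^2_2$, with $g_0,g_1$ orthonormal.

In both cases
$$\|g_0+\zeta g_1\|\ge(1+|\zeta|^2)^{1/2}\qquad(\zeta\in\mathbb C).\tag{6.1}$$
Let $E=V\oplus_r\mathbb Cg_2$ with $\|g_2\|=1$. Diagonal operators in the basis $g_0,g_1,g_2$ are isometries if their entries are $\pm1$ in case (1), or unimodular in case (2).

For $k\ge1$ define $T_k(\alpha,\beta,\gamma)\in B(E)$ by
$$g_0\mapsto\gamma g_0,\qquad g_1\mapsto\alpha g_1,\qquad g_2\mapsto\beta g_2+k^{-1}(\beta-\alpha)g_1 .$$
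This operator is diagonal in the basis $g_0,\ g_1,\ g_2+k^{-1}g_1$. So $T_k$ is a unital homomorphism on $\mathbb C^3$. For a convergent sequence $x=(x_k)$, put
$$\pi(x)=\bigoplus_{k\ge1,\ m\ge k+2}T_k(x_k,x_{k+1},x_m)\in B(\ell^r(E)).$$
The space $\ell^r(E)$ is uniformly convex and uniformly smooth, and in case (1) it is $\ell^r$. The map $\pi$ is a bounded unital homomorphism with $\|\pi(x)\|\ge\|x\|_\infty$.

Let $D=\pi(c_0)$ and $e_n=\pi(\chi_{\{1,\dots,n\}})$. Then $(e_n)$ is an approximate identity for $D$. Take $\zeta=-1$ in case (1), and any unimodular $\zeta$ in case (2). The blocks of $1-e_n+\zeta e_n$ with $k\ne n$ are diagonal isometries. Those with $k=n$ are within $2/n$ of a diagonal isometry. Thus
$$1\le\|1-e_n+\zeta e_n\|\le1+2/n .$$
In particular $\|1-2e_n\|\to1$ and $\|e_n\|\to1$. In case (2), the weak\* limit of $(e_n)$ is a hermitian idempotent. Since $e_n\to1$ strongly, the operator norm on $D+\mathbb C1$ equals the multiplier norm.

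Suppose $\pi(x)\in1+D$ is a contraction. Then $x_m\to1$, so $T_k(x_k,x_{k+1},1)$ is a contraction for each $k$. Apply it to $g_0+sg_2$ with $s>0$. By (6.1),
$$\big(1+s^2k^{-2}|x_{k+1}-x_k|^2\big)^{r/2}\le1+s^r .$$
Since $r>2$, letting $s\to0$ forces $x_{k+1}=x_k$. Hence $x=1$.

If $d\in D$ is real positive, then $e^{-td}$ is a contraction in $1+D$ for every $t\ge0$. So $e^{-td}=1$ for all $t\geq0$, and $d=0$.

For $1<r<2$, take adjoints of the example on $\ell^{r/(r-1)}$. The algebra is commutative, so this is a unital isometric isomorphism. ∎

### Part (3)

*The construction.* Put $c=\sqrt{K^2-1}$. For $k\ge1$ let $v_1,\dots,v_{k+1}$ be the standard basis of $\ell^2_{k+1}$. Let $Q_i$ be the orthogonal projection onto the span of $v_{i+1},\dots,v_{k+1}$. Define unit vectors $w_{k+1}=v_{k+1}$ and $w_i=(w_{i+1}+cv_i)/K$, and operators
$$X_i\xi=Q_i\xi+c\langle\xi,w_{i+1}\rangle v_i\qquad(1\le i\le k).$$
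Each $X_i$ is an idempotent with kernel $\operatorname{span}(v_1,\dots,v_i)$. Also $\|1-X_i\|=K$ and $X_iw_{i+1}=Kw_i$. Consequently
$$X_iX_j=X_i\quad(i\ge j),\qquad\|X_1\cdots X_k\|\ge K^k.\tag{6.2}$$

For each finite sequence of integers $\nu=(0=n_0<n_1<\dots<n_k)$, let $x_n^\nu=X_i$ if $n_{i-1}<n\le n_i$, and $x_n^\nu=X_k$ if $n>n_k$. Put $x_n=\bigoplus_\nu x_n^\nu$.

Let $A$ be the closed unital algebra generated by the $x_n$. Let $J$ be the closed right ideal generated by the elements $1-x_n$. Since $x_n(1-x_m)=0$ for $n\ge m$, the sequence $(1-x_n)$ is a left approximate identity for $J$, bounded by $K$. Every element of $1+J$ is a limit of affine combinations of words in the $x_n$, that is, of linear combinations whose coefficients sum to $1$.

*The obstruction.* Suppose $J$ is isomorphic to an operator algebra with a left cai. Apply Theorem 2 and Lemma 2.2(4) in the unitization of that algebra, and transfer the result to $J$. This gives a bounded left approximate identity $(f_t)$ for $J$ with $f_sf_t\to f_s$ for each $s$.

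Put $y_t=1-f_t$ and $C=\sup_t\|y_t\|$. For fixed $n$ and $s$,
$$y_tx_n-y_t\to0,\qquad y_sy_t-y_t\to0.\tag{6.3}$$
Fix $k\ge1$ and $\eta>0$, and set $n_0=0$. For $i=1,\dots,k$ in turn, make the following choices.

* By (6.3), choose $t_i$ with $\|y_{t_i}x_{n_{i-1}+1}-y_{t_i}\|<\eta$ and $\|y_{t_1}\cdots y_{t_i}\|\le C+1$.
* Choose an affine combination $z_i$ of words ending in $x_{n_{i-1}+1}$, with $\|z_i-y_{t_i}\|<\eta$.
* Let $n_i>n_{i-1}$ be the largest index that occurs in these words.

In the summand $\nu=(n_0,\dots,n_k)$, the element $z_i$ is an affine combination of words $W$ in $X_1,\dots,X_i$ that end in $X_i$. By (6.2), $W=X_1$ if $i=1$, and $X_{i-1}W=X_{i-1}X_i$ if $i>1$. So $z_1\cdots z_k$ equals $X_1\cdots X_k$ in that summand. Therefore
$$K^k\le\|z_1\cdots z_k\|\le C+1+k\eta(C+\eta)^{k-1}.$$
Letting $\eta\to0$ gives $K^k\le C+1$ for every $k$. This contradicts $K>1$. ∎
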